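\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Borel summability of small noise expansions]{Borel summability of small noise expansions for non-reversible diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small noise perturbation series of a diffusion with analytic coefficients at a stable equilibrium of its drift. The noise may be degenerate and multiplicative, and detailed balance is not assumed. We first prove that the Borel transform of the series extends analytically along the positive axis up to the Freidlin-Wentzell barrier of the equilibrium, and that this range cannot be enlarged in general. We then show that, when the equilibrium is globally attracting and a Lyapunov condition holds, the series is Borel summable and its sum is the exact stationary expectation. This yields the Borel summability of perturbation theory for Fermi-Pasta-Ulam chains between heat baths at arbitrary temperatures, and of Wyld's expansion for randomly forced Galerkin truncations of the Navier-Stokes equations.
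\end{abstract}

\maketitle

\section{Introduction}

\subsection{Small noise expansions}
We consider the Stratonovich equation
\begin{equation}\label{sde}
dx_t=b(x_t)\,dt+\sqrt{2\eps}\sum_{j=1}^r\sigma_j(x_t)\circ dw_j(t),\qquad x_t\in\R^n,
\end{equation}
where $b,\sigma_1,\dots,\sigma_r$ are real analytic vector fields on $\R^n$. Its generator is
$$L_\eps=b\cdot\nabla+\eps A,\qquad A=\sum_{j=1}^rX_j^2,\qquad X_j=\sigma_j\cdot\nabla,$$
and $\sigma$ denotes the matrix with columns $\sigma_j$. Throughout the article, $b(0)=0$ and the eigenvalues of $b'(0)$ have negative real parts. No ellipticity or bracket condition is imposed. We write $\Phi_t$ for the flow of $b$ and $\Omega$ for the basin of attraction of $0$.

For $g\in C^1(\Omega)$, the function
$$Gg=\int_0^{\infty}\big(g\circ\Phi_t-g(0)\big)\,dt$$
solves $-b\cdot\nabla Gg=g-g(0)$. Given a real analytic, possibly complex-valued, function $f$ on $\Omega$, we set
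$$f_0=f,\qquad f_{j+1}=AGf_j,\qquad c_j=f_j(0),\qquad u_j=c_j+Gf_j.$$
Then, for all $N\geq0$,
\begin{equation}\label{formal}
L_\eps\sum_{j<N}\eps^ju_j=\sum_{j<N}c_j\eps^j-f+\eps^Nf_N .
\end{equation}
Integrating this identity against an invariant measure $\mu_\eps$ which concentrates at $0$ leads to the formal expansion
\begin{equation}\label{series}
\mu_\eps(f)\sim\sum_{j\geq0}c_j\eps^j .
\end{equation}
This is the perturbation series around the Ornstein-Uhlenbeck process obtained by linearizing \eqref{sde}. Its diagrammatic form goes back to Wyld~\cite{Wy} and to Martin, Siggia and Rose~\cite{MSR}. It diverges in general. Its Borel transform is
$$\hat f(s)=\sum_{j\geq0}c_j\frac{s^j}{j!}.$$
We call the series \emph{Borel summable} when $\hat f$ converges near $0$, extends holomorphically to a neighbourhood of $[0,\infty)$, and grows at most exponentially on $[0,\infty)$. Its Borel sum is then $\eps^{-1}\int_0^\infty e^{-s/\eps}\hat f(s)\,ds$, for small $\eps>0$.

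The problem addressed here is whether \eqref{series} is Borel summable, and whether its sum is the true stationary expectation. When $b=-\nabla U$ and $\sigma=I$, the invariant density is proportional to $e^{-U/\eps}$, and the problem reduces to the classical theory of Laplace integrals, see e.g.~\cite{SSV}. Out of equilibrium there is no formula for $\mu_\eps$. For elliptic noise, asymptotics and asymptotic expansions of the invariant density were obtained by Sheu~\cite{Sh}, Day~\cite{Da} and Mikami~\cite{Mi}, see also~\cite{GSV}. Such expansions do not determine $\mu_\eps$, since they ignore exponentially small terms. Borel summability is known for eigenvalues of anharmonic oscillators~\cite{GGS}, for certain semiclassical partition functions~\cite{Ha}, and for the small time expansion of a class of gradient diffusions~\cite{AS}. All of these problems have a selfadjoint structure.

A basic example without such a structure is a chain of oscillators between two heat baths. The harmonic steady state was computed in~\cite{RLL}. Existence and uniqueness for large classes of anharmonic chains were proved in~\cite{EPR,RT,CEHR}. Lefevere and Schenkel~\cite{LS} began the expansion of the steady state in the anharmonicity, and had to assume its smoothness in that parameter. A convergent expansion was recently obtained in~\cite{GKLO} for a periodically forced chain. To our knowledge, the summability of \eqref{series} has remained open for the thermally driven chain and, more generally, for diffusions whose invariant density is not explicit.

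We solve this problem under general hypotheses. Let
$$V(x)=\inf\Big\{\frac14\int_{-\infty}^0|\varphi|^2dt:\ \dot y=b(y)+\sigma(y)\varphi,\ y(-\infty)=0,\ y(0)=x\Big\}$$
be the Freidlin-Wentzell quasi-potential~\cite{FW}, with $\inf\emptyset=\infty$. The barrier of the equilibrium is
$$S_*=\sup\big\{S\geq0:\ \{V\leq S\}\text{ is relatively compact in }\Omega\big\}\in(0,\infty].$$
It is the least action needed to leave the basin or to reach infinity. With no further assumption, we show that $\hat f$ is analytic along $[0,S_*)$, and that its truncated Laplace integrals give the metastable averages up to exponentially small errors (Theorem~\ref{local}). The number $S_*$ is optimal (Proposition~\ref{sharp}). When $\Omega=\R^n$ and a Lyapunov condition holds, the series is Borel summable to $\mu_\eps(f)$ (Theorem~\ref{global}). Oscillator chains and fluid models are treated in Corollaries~\ref{chain} and~\ref{fluid}. All the constants depend on the dimension $n$.

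\subsection{Setting of the analysis}
We shall solve the Poisson equation for \emph{complex} $\eps$, uniformly in a disc tangent to the imaginary axis. We write
$$k=\frac1\eps,\qquad\kappa=\re k=\frac{\re\eps}{|\eps|^2}>0,$$
and notice that
\begin{equation}\label{basic}
|\eps|\leq\frac1\kappa,\qquad -(\re\eps)\,y^2+2|\eps|\,yz\leq\frac{z^2}{\kappa},\quad y,z\in\R.
\end{equation}
Because of \eqref{basic}, conjugating $L_\eps$ by $e^{\Psi}$ costs only $\kappa^{-1}|\sigma^T\nabla\Psi|^2$, however close $\eps$ is to the imaginary axis. Away from $0$, weights of Agmon type~\cite{Ag} therefore make $-L_\eps$ accretive. Near $0$, positivity is gained by differentiating the equation. This second mechanism is the one behind radial estimates~\cite{Me}; it was used uniformly in a small real viscosity by Dyatlov and Zworski~\cite{DZ}.

By Lyapunov's theorem, we may choose linear coordinates such that $\langle b'(0)\xi,\xi\rangle\leq-2\gamma|\xi|^2$ for some $\gamma>0$. Let $B$ be an open ball centred at $0$ such that
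\begin{equation}\label{ball}
\langle b'(x)\xi,\xi\rangle\leq-\gamma|\xi|^2,\qquad x\in\overline B,\ \xi\in\R^n.
\end{equation}
The flow enters $B$ transversally. Hence the entrance time $t_B$ into $\overline B$ is locally Lipschitz on $\Omega$, vanishes on $B$, and satisfies $b\cdot\nabla t_B=-1$ outside $\overline B$. Given an integer $l\geq0$, we fix an integer $m$ with
\begin{equation}\label{m}
m>\frac n2+2l+4,\qquad m\gamma\geq1+n\sup_B|b'|,
\end{equation}
and use the norms
$$\|u\|_{m,\Psi}^2=\sum_{i\leq m}\int|\nabla^iu|^2e^{-2\Psi}dx.$$

Let $\Omega'$ be open, with $\overline B\subset\Omega'\subset\Omega$. A \emph{truncation} on $\Omega'$ is a sequence of real data $(b_\nu,\sigma_\nu,\chi_\nu,v_\nu,M_\nu,\Lambda_\nu)$ of the following kind. The first three are smooth with compact support in $\Omega$; $v_\nu$ is smooth and bounded with all its derivatives; $M_\nu\geq1$ is bounded and continuous; $\Lambda_\nu$ is bounded and Lipschitz, with $0\leq\Lambda_\nu\leq\Lambda$ for a fixed continuous function $\Lambda$. We require, with a constant $K$ independent of $\nu$:

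\begin{itemize}
\item[(T1)] On each compact subset of $\Omega'$, we have $b_\nu=b$, $\sigma_\nu=\sigma$, $\chi_\nu=1$ and $v_\nu=0$ for large $\nu$. On $B$ this holds for all $\nu$, and moreover $\Lambda_\nu=0$ and $M_\nu\leq K$.
\item[(T2)] $\|\chi_\nu\|_{m,\Lambda_\nu}\leq K$, and
$$\sum_{1\leq i\leq m}\big(|\nabla^ib_\nu|+|\nabla^iv_\nu|\big)+\sum_{0\leq i\leq m+1}|\nabla^i\sigma_\nu|^2+|\sigma_\nu^T\nabla\Lambda_\nu|^2\leq KM_\nu .$$
\item[(T3)] $v_\nu-b_\nu\cdot\nabla\Lambda_\nu\geq2M_\nu+(m+n)|b_\nu'|$ almost everywhere outside $B$.
\end{itemize}
Given $\theta>1$, a \emph{barrier function of height $S$} is a Lipschitz function $\Gamma:\R^n\to[0,S]$ which vanishes on $B$, equals $S$ outside a compact subset of $\Omega'$, and satisfies
\begin{equation}\label{HJ}
b\cdot\nabla\Gamma+\theta^2|\sigma^T\nabla\Gamma|^2\leq0\quad\text{a.e.}
\end{equation}
All our results rest on the next statement, which is proved in Section~\ref{elements}.

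\begin{proposition}\label{key}
Given a truncation on $\Omega'$ and $\theta>1$, there exists $\kappa_1>0$ with the following property. Let $f$ be real analytic on $\Omega$, with $\sup_\nu\|\chi_\nu f\|_{m,\Lambda_\nu}<\infty$. Then there are $C>0$ and $\beta\in C^l([0,\infty))$, with $|\beta^{(j)}(s)|\leq Ce^{\kappa_1s}$ for $j\leq l$, such that:
\begin{itemize}
\item[$(i)$] For $0<\eps<1/\kappa_1$, there is $u\in C^2(\Omega')$ satisfying
$$L_\eps u=\frac1\eps\int_0^\infty e^{-s/\eps}\beta(s)\,ds-f\ \text{ in }\Omega',\qquad\sum_{i\leq m}\int_{\Omega'}|\nabla^iu|^2e^{-2\Lambda}dx\leq C.$$
\item[$(ii)$] If there is a barrier function of height $S>0$, then $\hat f$ converges near $0$, and $\beta$ is its analytic continuation along $[0,S)$.
\end{itemize}
\end{proposition}

\section{Statement of main results}

\subsection{Analytic continuation up to the Freidlin-Wentzell barrier}
The first theorem needs no assumption at infinity, and allows other attractors.

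\begin{theorem}\label{local}
Let $f$ be real analytic on $\Omega$. Then $\hat f$ converges near $0$ and extends holomorphically to a neighbourhood of $[0,S_*)$.

Furthermore, let $0<S<S_*$, and let $D$ be a bounded open set with $\{V\leq S\}\subset D$ and $\overline D\subset\Omega$. Let $\tau$ be the exit time from $D$ of the solution of \eqref{sde} started at $0$. There exists $C>0$ such that, for all small $\eps>0$ and all $T\geq e^{S/\eps}$,
\begin{equation}\label{meta}
\Big|\frac{\E\int_0^{T\wedge\tau}f(x_t)\,dt}{\E(T\wedge\tau)}-\frac1\eps\int_0^Se^{-s/\eps}\hat f(s)\,ds\Big|\leq Ce^{-S/\eps}.
\end{equation}
\end{theorem}

\begin{proof}
A set $D$ as above exists for each $S<S_*$. We fix $S$ and $D$.

\emph{Step 1: a barrier function.} Let $\tilde b,\tilde\sigma$ be smooth, compactly supported, and equal to $b,\sigma$ near $\overline D$. For $\delta>0$, let $V_\delta(x)$ be the infimum of $\frac14\int(|\varphi|^2+|\tilde\varphi|^2)dt$ over the solutions of
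$$\dot y=\tilde b(y)+\tilde\sigma(y)\varphi+\delta\tilde\varphi$$
which go from $0$ to $x$ in finite time. Moving along segments at unit speed shows that $V_\delta$ is Lipschitz, with $V_\delta(0)=0$. At a point of differentiability, prolonging paths with a constant control gives $\nabla V_\delta\cdot(\tilde b+\tilde\sigma\varphi)\leq\frac14|\varphi|^2$ for all $\varphi\in\R^r$. Hence
$$\tilde b\cdot\nabla V_\delta+|\tilde\sigma^T\nabla V_\delta|^2\leq0\quad\text{a.e.}$$

We claim that $\inf_{\R^n\setminus D}V_\delta>S$ for some $\delta>0$. Otherwise there are paths with $\delta=1/\nu$ and action at most $S+1/\nu$ which leave $D$. Stop them at their first exit, translate the exit time to $0$, and extend them by $0$ to $(-\infty,0]$. Along a subsequence, the paths converge locally uniformly and the controls converge weakly in $L^2$. The limit solves $\dot y=b(y)+\sigma(y)\varphi$, stays in $\overline D$, has action at most $S$, and ends on $\partial D$. As $T\to\infty$, the translates $y(\cdot-T)$ accumulate only on complete orbits of $b$ contained in $\overline D$. Since $\Phi_t\to0$ uniformly on $\overline D$, the only such orbit is $0$. Thus $y(-\infty)=0$ and $V(y(0))\leq S$, which contradicts $\{V\leq S\}\subset D$.

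We fix such a $\delta$. For $\eta>0$ small, $\theta>1$ close to $1$ and $S_1>S$ close to $S$, the function
$$\Gamma=\min\big(\theta^{-2}(V_\delta-\eta)_+,S_1\big)$$
vanishes near $0$, equals $S_1$ outside $D$, and satisfies \eqref{HJ}. We choose $B$ so small that $2\overline B\subset D$ and $\Gamma=0$ on $2B$.

\emph{Step 2: a truncation.} Let $\Omega'\supset\overline D$ be open and relatively compact in $\Omega$. Take $\chi,\tilde\chi\in C_c^\infty(\Omega;[0,1])$, with $\tilde\chi=1$ on $\Omega'$ and $\chi=1$ near $\supp\tilde\chi$. With $l=0$, we use the constant sequence
$$b_\nu=\chi b,\quad\sigma_\nu=\chi\sigma,\quad\chi_\nu=\chi,\quad v_\nu=a'(1-\tilde\chi),\quad M_\nu=1,\quad\Lambda_\nu=\Lambda=a\chi t_B.$$
The left side of (T3) is at least $a$ on $\supp\tilde\chi\setminus\overline B$, and at least $a'-Ca$ off $\supp\tilde\chi$. So (T3) holds if $a$, and then $a'$, are large. Conditions (T1) and (T2) are clear. Proposition~\ref{key} shows that $\hat f$ continues along $[0,S_1)$, where it equals $\beta$. This proves the first assertion.

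\emph{Step 3: the averages.} Let $F=\eps^{-1}\int_0^\infty e^{-s/\eps}\beta(s)ds$. It differs from the Laplace integral in \eqref{meta} by $O(e^{-S/\eps})$. The function $u$ of Proposition~\ref{key} is bounded on $\overline D$, uniformly in $\eps$, by the Sobolev embedding. Dynkin's formula gives
$$\E\int_0^{T\wedge\tau}(f(x_t)-F)\,dt=u(0)-\E u(x_{T\wedge\tau})=O(1).$$
It remains to show that $\mathbb P(\tau\leq e^{S/\eps})\to0$, for then $\E(T\wedge\tau)\geq\frac12e^{S/\eps}$.

Set $\mathcal H(x,\xi)=b\cdot\xi+|\sigma^T\xi|^2$. For a new small $\eta>0$, \eqref{HJ} implies that $\mathcal H(x,\nabla(\Gamma+\eta t_B))\leq-\eta/2$ a.e.\ near $\overline D$, outside $B$. As $\mathcal H$ is convex in $\xi$, mollification yields a smooth function $U$ with $|U-\Gamma-\eta t_B|\leq\eta$ on $\overline D$ and $\mathcal H(x,\nabla U)\leq-\eta/4$ on $\overline D\setminus2B$. We have $U\leq C\eta$ on $2B$, with $C\geq1$ independent of $\eta$. For small $\eps$, it follows that
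$$L_\eps e^{U/\eps}=\big(\eps^{-1}\mathcal H(x,\nabla U)+AU\big)e^{U/\eps}\leq C_\eta\eps^{-1}e^{C\eta/\eps}\quad\text{on }D.$$
Since $U\geq S_1-\eta$ on $\partial D$, Dynkin's formula gives
$$e^{(S_1-\eta)/\eps}\,\mathbb P(\tau\leq e^{S/\eps})\leq e^{\eta/\eps}+C_\eta\eps^{-1}e^{(S+C\eta)/\eps}.$$
Taking $(C+1)\eta<S_1-S$ completes the proof.
\end{proof}

\subsection{Optimality of the barrier}
We do not claim that $S_*$ is a singular point for every system, but no larger number works in general.

\begin{proposition}\label{sharp}
Let $n=1$, $b(x)=-x+x^2$, $\sigma=1$ and $f(x)=x$. Then $S_*=1/6$, and $\hat f$ is singular at $S_*$.
\end{proposition}

\begin{proof}
Here $b=-U'$ with $U=x^2/2-x^3/3$. We have $\Omega=(-\infty,1)$, $V=U$ on $\Omega$, and $V\geq1/6$ outside $\Omega$. Hence $S_*=1/6$. By \eqref{formal}, the series \eqref{series} is the Laplace expansion $\langle f\rangle$ of the mean of $f$ for the weight $e^{-U/\eps}$ near $0$. Let $y=\langle x\rangle$. The relations $\langle L_\eps x^j\rangle=0$, $j=1,2,3$, give
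$$\langle x^2\rangle=y,\qquad\langle x^3\rangle=y-\eps,\qquad\langle x^4\rangle=y-\eps-2\eps y.$$
Inserting them in $\eps^2y'=\langle xU\rangle-y\langle U\rangle$, we find $y=\eps+6\eps^2y'-2\eps y+y^2$. Thus $c_0=0$, $c_1=1$ and
$$c_{j+1}=(6j-2)c_j+\sum_{i=1}^jc_ic_{j+1-i},\qquad j\geq1.$$
The coefficients are non-negative, and the radius of convergence of $\hat f$ is at most $1/6$. By Pringsheim's theorem this radius is a singular point. By Theorem~\ref{local} it equals $1/6$.
\end{proof}

\subsection{Borel summability of stationary expectations}
We now assume that there exist $p\geq1$, positive constants $c,C,C_i$, and a smooth function $W\geq\max(1,c|x|^c)$ such that, with $M=W^p$,
\begin{equation}\label{H}
\begin{gathered}
b\cdot\nabla W\leq C-cM,\qquad|\sigma^T\nabla W|^2+|AW|\leq CM,\\
|\nabla^iW|\leq C_iW,\qquad|\nabla^ib|+|\nabla^i\sigma|^2\leq C_iM,\qquad i\geq0.
\end{gathered}
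\end{equation}

\begin{theorem}\label{global}
Assume that $\Omega=\R^n$ and that \eqref{H} holds. There exists $\eps_0>0$ such that \eqref{sde} has a unique invariant probability measure $\mu_\eps$ for $0<\eps<\eps_0$, and such that the following holds. Let $f$ be real analytic on $\R^n$, each of its derivatives having polynomial growth. Then $\hat f$ converges near $0$, extends holomorphically to a neighbourhood of $[0,\infty)$, is $O(e^{s/\eps_0})$ on $[0,\infty)$, and
\begin{equation}\label{sum}
\mu_\eps(f)=\frac1\eps\int_0^\infty e^{-s/\eps}\hat f(s)\,ds,\qquad0<\eps<\eps_0 .
\end{equation}
Each derivative of $\hat f$ also grows at most exponentially on $[0,\infty)$.
\end{theorem}

\begin{proof}
Fix $l\geq0$, and $B$, $m$ as in \eqref{ball}, \eqref{m}. Choose $R$ such that $\overline B\subset\{W<R\}$ and $b\cdot\nabla W\leq-cM/2$ on $\{W\geq R\}$. For $c_1>0$ small, and for every $S>0$, the function
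$$\Gamma=\min\big(c_1(W-R)_+,S\big)$$
is a barrier function of height $S$, with $\theta=2$ and $\Omega'=\R^n$.

We next construct a truncation. Let $\chi\in C_c^\infty(\R^n;[0,1])$ be equal to $1$ near $\{W\leq R\}$, and set
$$\Lambda=a\big(\chi t_B+a_1(W-R)_+\big).$$
If $a_1$, and then $a$, are large, we have
$$-b\cdot\nabla\Lambda\geq4M+(m+n)|b'|\quad\text{a.e. outside }B.$$
Moreover $|\sigma^T\nabla\Lambda|^2\leq CM$ and $W/C-C\leq\Lambda\leq CW$. Let $\zeta\in C_c^\infty(\{|x|<2\};[0,1])$ be equal to $1$ for $|x|\leq1$, and put $\zeta_\nu=\zeta(\cdot/\nu)$. With $N_\nu=\max_{|x|\leq4\nu}M$, we define for large $\nu$
$$b_\nu=\zeta_{2\nu}b,\qquad\sigma_\nu=\zeta_{2\nu}\sigma,\qquad\chi_\nu=\zeta_\nu,\qquad M_\nu=\frac{2N_\nu M}{N_\nu+M},$$
$$v_\nu=a'(1-\zeta_\nu)M_\nu,\qquad\Lambda_\nu=\min\Big(\Lambda,\max_{|x|\leq4\nu}\Lambda\Big).$$
For $|x|\leq4\nu$ we have $M\leq M_\nu\leq2M$ and $\Lambda_\nu=\Lambda$. Also $|\nabla^iM_\nu|\leq C_iM_\nu$ everywhere, uniformly in $\nu$. This gives (T1) and (T2). For $|x|\leq2\nu$, (T3) follows from the choice of $\Lambda$. For $|x|\geq2\nu$, we have $v_\nu=a'M_\nu$, $b_\nu\cdot\nabla\Lambda_\nu\leq0$ and $|b_\nu'|\leq CM_\nu$. So (T3) holds for a large $a'$ independent of $\nu$. Finally, $\|\chi_\nu f\|_{m,\Lambda_\nu}$ is bounded, because $\Lambda$ grows at least like a power of $|x|$.

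By Proposition~\ref{key}, $\hat f$ continues along $[0,\infty)$, where it equals $\beta$, and its derivatives of order at most $l$ are $O(e^{\kappa_1s})$. Here $l$ is arbitrary and $\kappa_1$ does not depend on $f$.

To identify the sum, we take $l=0$. Let $F$ be the right side of \eqref{sum}. We have a solution of $L_\eps u=F-f$ on $\R^n$ with $\|u\|_{m,\Lambda}<\infty$. Since $W(y)\leq CW(x)$ for $|x-y|\leq1$, the Sobolev embedding gives
$$|u|+|\nabla u|+|\nabla^2u|\leq Ce^{a_0W},$$
with $a_0>0$ independent of $\eps$ and $f$. For $\eps$ below some $\eps_0\leq1/\kappa_1$, \eqref{H} implies that
$$L_\eps e^{a_0W}=a_0e^{a_0W}\big(b\cdot\nabla W+\eps AW+\eps a_0|\sigma^T\nabla W|^2\big)\leq C'-c'Me^{a_0W},$$
with $c'>0$. By the standard Lyapunov criteria~\cite{Kh,MT}, the process does not explode, it has an invariant probability measure, and every such measure $\mu$ integrates $Me^{a_0W}$. Now $\mu(L_\eps(\zeta_\nu u))=0$ and $|L_\eps(\zeta_\nu u)|\leq CMe^{a_0W}$. Dominated convergence gives $\mu(f)=F$. The choice $f=e^{i\xi\cdot x}$ shows that $\mu$ is unique.
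\end{proof}

\begin{remark}\label{shift}
Let $f$ be a homogeneous polynomial of degree $d$, and let $l=\lceil d/2\rceil$. The operator $G$ does not lower the order of vanishing at $0$, and $A$ lowers it by at most two. So $c_j=0$ for $j<l$. Integrating by parts in \eqref{sum}, we get for small $\eps$
$$\eps^{-l}\mu_\eps(f)=\frac1\eps\int_0^\infty e^{-s/\eps}\hat f^{(l)}(s)\,ds=\int_0^\infty e^{-t}\hat f^{(l)}(\eps t)\,dt.$$
Hence $\sum_jc_{j+l}\eps^j$ is Borel summable to $\eps^{-l}\mu_\eps(f)$, and this function is $C^\infty$ up to $\eps=0$.
\end{remark}

\subsection{Anharmonic chains between two heat baths}
Let $N\geq2$, $q_0=q_{N+1}=0$, and
$$H_\lambda=\sum_{i=1}^N\Big(\frac{p_i^2}2+a_1\frac{q_i^2}2+\lambda a_2\frac{q_i^4}4\Big)+\sum_{i=0}^N\Big(\frac{(q_{i+1}-q_i)^2}2+\lambda a_3\frac{(q_{i+1}-q_i)^4}4\Big),$$
with $a_1,a_2,a_3\geq0$. Given a friction $\alpha>0$ and temperatures $T_1,T_N>0$, we consider
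$$dq_i=p_i\,dt,\qquad dp_i=-\partial_{q_i}H_\lambda\,dt+\mathbf 1_{i\in\{1,N\}}\big(-\alpha p_i\,dt+\sqrt{2\alpha T_i}\,dw_i\big).$$
For $a_3>0$ and small $\lambda>0$, we denote its steady state by $\mu^\lambda$.

\begin{corollary}\label{chain}
Let $a_3>0$. For every polynomial $f$, the function $\lambda\mapsto\mu^\lambda(f)$ is $C^\infty$ up to $\lambda=0$, and its Taylor series is Borel summable to $\mu^\lambda(f)$ for small $\lambda>0$. This applies in particular to the heat current and to the temperature profile, for arbitrary $T_1$ and $T_N$.
\end{corollary}

\begin{proof}
The change of variables $x=\sqrt\lambda\,(q,p)$ turns the system into \eqref{sde}, with Hamiltonian $H=H_1$ and $\eps=\lambda$. We write $H=H^{(4)}+H^{(2)}$, where $H^{(j)}$ is homogeneous of degree $j$ for the dilations $(q,p)\mapsto(\rho q,\rho^2p)$. We have $b\cdot\nabla H=-Q$, with $Q=\alpha(p_1^2+p_N^2)$.

Suppose that $p_1$ vanishes on a time interval along an orbit of $b$. The coupling force is an injective function of $q_{i+1}-q_i$, so $q_1,q_2,\dots,q_N$ are successively seen to be constant. The orbit is then an equilibrium, and hence it is $0$. The same argument applies to the linearization of $b$, and to the Hamiltonian vector field $Z$ of $H^{(4)}$. By LaSalle's principle, the eigenvalues of $b'(0)$ have negative real parts and $\Omega=\R^{2N}$.

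We verify \eqref{H} by a high energy scaling in the spirit of~\cite{RT}. On the compact surface $\{H^{(4)}=1\}$, the function $g=\int_0^1(1-t)\,Q\circ e^{tZ}dt$ is smooth and satisfies
$$Zg+Q=\int_0^1Q\circ e^{tZ}dt\geq c>0.$$
Extend $g$ as a homogeneous function of degree $3$. Since $Z$ raises degrees by one, $Zg+Q\geq cH^{(4)}$ away from $0$. The field $b-Z$ does not raise degrees. Let $W=C_0+H-\chi g$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ outside a compact set, and $C_0$ is large. Then $W$ is comparable to $1+H^{(4)}$, and
$$b\cdot\nabla W\leq-cH^{(4)}+C\big(1+H^{(4)}\big)^{3/4}.$$
The other bounds in \eqref{H}, with $M=W$, follow by counting degrees.

Polynomials which are odd in $(q,p)$ have mean zero, by symmetry and uniqueness. If $f$ is homogeneous of degree $2l$ in the usual sense, then $\mu^\lambda(f)=\eps^{-l}\mu_\eps(f)$, and Remark~\ref{shift} applies.
\end{proof}

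\begin{remark}
The model of~\cite{LS} has $a_3=0$ and $a_2>0$. Here again $\Omega=\R^{2N}$. Along controlled paths, $\dot H\leq\frac14\max(T_1,T_N)|\varphi|^2$, so that $S_*=\infty$. Theorem~\ref{local} therefore continues the Borel transform along the whole positive axis, and \eqref{meta} holds for every $S$. We do not prove exponential growth of $\hat f$ in this case.
\end{remark}

\subsection{Low Reynolds number expansions}
We finally consider
$$dx=\big(-\mathcal Ax+\mathsf R\,\mathcal N(x,x)\big)dt+\sqrt2\,\sigma\,dw,$$
where $\mathcal A$ is positive definite, $\mathcal N$ is bilinear with $\langle\mathcal N(x,x),x\rangle=0$, and $\sigma$ is any constant matrix. This covers the Galerkin truncations of the mean-zero Navier-Stokes equations on a torus, in any dimension, and the usual finite shell models. The expansion of the stationary measure $\mu^{\mathsf R}$ in the Reynolds number $\mathsf R$ is Wyld's expansion.

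\begin{corollary}\label{fluid}
Let $f$ be a homogeneous polynomial. For small $\mathsf R>0$, the quantity $\mu^{\mathsf R}(f)$ if $\deg f$ is even, and $\mathsf R^{-1}\mu^{\mathsf R}(f)$ if $\deg f$ is odd, is the Borel sum of its perturbation series in $\mathsf R^2$.
\end{corollary}

\begin{proof}
The process $\mathsf Rx$ solves \eqref{sde} with $b(x)=-\mathcal Ax+\mathcal N(x,x)$ and $\eps=\mathsf R^2$. Since $\langle b(x),x\rangle\leq-c|x|^2$, we have $\Omega=\R^n$, and \eqref{H} holds with $M=W=1+|x|^2$. We conclude by Remark~\ref{shift}.
\end{proof}

\section{Elements of proof}\label{elements}

This section proves Proposition~\ref{key}. We bound the terms of the formal solution, establish the estimate for complex $\eps$, compare the exact and formal solutions, and invert the Laplace transform.

\subsection{Growth of the formal solution}
We use a variant of Nagumo's norms~\cite{Na} adapted to the flow.

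\begin{lemma}\label{gevrey}
Let $f$ be real analytic on $\Omega$. Every compact subset of $\Omega$ has a complex neighbourhood on which all the $f_j$ and $u_j$ are holomorphic and satisfy $|f_j|+|u_j|\leq C^{j+1}j!$.
\end{lemma}

\begin{proof}
Adding $0$ and the forward orbits, we may assume that the compact set $E$ contains $0$ and is forward invariant. On a small complex ball around $0$, the holomorphic extension of $b$ satisfies $\re\langle b'(z)\xi,\xi\rangle\leq-\gamma|\xi|^2$, and $E$ enters this ball in bounded time. Hence, on a thin neighbourhood $E_\rho=\{z\in\C^n:\dist(z,E)<\rho\}$, the maps $\Phi_t$ are holomorphic for all $t\geq0$, with
\begin{equation}\label{flow}
|\Phi_t(z)|+|\Phi_t'(z)|+\dist(\Phi_t(z),E)\leq Ce^{-\gamma t}.
\end{equation}
We may assume that $f$, $\sigma$ and $\sigma'$ are holomorphic and bounded on $E_\rho$. Define
$$\omega(z)=\min\Big(1,\ \sup_{t\geq0}e^{\gamma t}\Big(a|\Phi_t(z)|+\frac2\rho\dist(\Phi_t(z),E)\Big)\Big),\qquad z\in E_\rho,$$
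where $a>0$ is so small that $\omega\leq1/2$ on $E$. Since $\omega=1$ on $E_\rho\setminus E_{\rho/2}$, we extend it by $1$. By \eqref{flow}, $\omega$ is Lipschitz on $\C^n$, with some constant $\ell$. The open set $\mathcal O=\{\omega<1\}$ is forward invariant, and on it
$$a|z|\leq\omega(z)\leq\ell|z|,\qquad\omega(\Phi_t(z))\leq e^{-\gamma t}\omega(z).$$
For $g$ holomorphic on $\mathcal O$ and $p\geq2$, let $|g|_p=\sup_{\mathcal O}(1-\omega^2)^p|g|$. We claim that, with $C$ independent of $p$,
\begin{equation}\label{nagumo}
|Gg|_p\leq C|g|_p,\qquad|AGg|_{p+1}\leq Cp\,|g|_p .
\end{equation}

Let $|g|_p=1$. On the ball $|z|<1/(\ell\sqrt p)$, we have $|g|\leq(1-1/p)^{-p}\leq4$. Using Schwarz's lemma in this ball, and the trivial bound outside it, we get
$$|g(z)-g(0)|\leq C\min\big(1,\sqrt p\,\omega(z)\big)\big(1-\omega(z)^2\big)^{-p}.$$
The right side increases with $\omega(z)$, so that
$$|Gg(z)|\leq\frac C\gamma\int_0^{\omega(z)}\min(1,\sqrt p\,t)(1-t^2)^{-p}\frac{dt}t .$$
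Let $h(y)=(1-y)^{1-p}/(8+py)$, for $0\leq y<1$. Then
$$\frac{h'(y)}{h(y)}=\frac{p-1}{1-y}-\frac p{8+py}\geq\frac p{4(1-y)}.$$
Thus $h$ is increasing, $h\geq1/8$, and $h'(y)\geq(1-y)^{-p}/(36y)$ for $y\geq1/p$. In the last integral, the range $t\leq p^{-1/2}$ contributes at most $4$, and the rest at most $18h(\omega(z)^2)$. Therefore $|Gg|\leq Ch(\omega^2)$, which gives the first bound in \eqref{nagumo}.

Now fix $z\in\mathcal O$, write $\omega=\omega(z)$, and set
$$\delta=c\,\frac{1-\omega^2}{\sqrt p+p\omega},\qquad\text{where }0<c\leq1,\quad 2\ell c+\ell^2c^2\leq1.$$
If $|z'-z|\leq\delta$, then $\omega(z')^2\leq\omega^2+(1-\omega^2)/p$. Hence $z'\in\mathcal O$, and
$$h(\omega(z')^2)\leq(1-1/p)^{1-p}h(\omega^2)\leq e\,h(\omega^2).$$
Cauchy's inequalities give
$$|AGg(z)|\leq C\delta^{-2}h(\omega^2)\leq C\,\frac{p(1+p\omega^2)}{(1-\omega^2)^2}\,\frac{(1-\omega^2)^{1-p}}{8+p\omega^2}\leq Cp\,(1-\omega^2)^{-p-1}.$$
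This proves \eqref{nagumo}. By induction, $|f_j|_{j+2}+|u_j|_{j+2}\leq C^{j+1}(j+1)!$. The lemma follows, on the neighbourhood $\{\omega<3/4\}$ of $E$.
\end{proof}

By \eqref{flow} and Cauchy's inequalities, all the derivatives of $\Phi_t$ decay exponentially on $\overline B$. So $G$ is bounded on $C^q(\overline B)$ for every $q\geq1$. Integration along the flow also shows that, for $u,g\in C^1(\overline B)$,
\begin{equation}\label{transport}
-b\cdot\nabla u+u(0)=g\ \text{ on }B\quad\Longrightarrow\quad u(0)=g(0),\quad u=g(0)+Gg .
\end{equation}

\subsection{A uniform estimate for complex noise intensity}
We fix a truncation and $\theta>1$. Choose $\delta_\nu\to0$, with $0<\delta_\nu\leq(1+\|\nabla\Lambda_\nu\|_\infty)^{-1}$. Let $\tilde\sigma_\nu=(\sigma_\nu,\delta_\nu I)$, and let $\tilde A_\nu$ be the sum of the squares of the columns of $\tilde\sigma_\nu$. This operator is uniformly elliptic. After increasing $K$, (T2) holds with $\tilde\sigma_\nu$ in place of $\sigma_\nu$. We set
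$$P_\nu=v_\nu-b_\nu\cdot\nabla-\eps\tilde A_\nu,\qquad\mathcal P_\nu u=P_\nu u+u(0)\chi_\nu .$$
Let $\Psi\geq\Lambda_\nu$ be a bounded Lipschitz function which vanishes on $B$ and satisfies
\begin{equation}\label{weight}
v_\nu-b_\nu\cdot\nabla\Psi-\frac\theta\kappa|\tilde\sigma_\nu^T\nabla\Psi|^2\geq M_\nu+(m+n)|b_\nu'|\quad\text{a.e. outside }B.
\end{equation}
By (T2) and (T3), the choice $\Psi=\Lambda_\nu$ is allowed when $\kappa\geq\theta K$.

\begin{lemma}\label{resolvent}
There exist $\kappa_0\geq\theta K$ and $C>0$, independent of $\nu$, $\eps$ and $\Psi$, such that for $\kappa>\kappa_0$ the operator $\mathcal P_\nu:H^{m+2}(\R^n)\to H^m(\R^n)$ is invertible, and
$$\|u\|_{m,\Psi}\leq C\|\mathcal P_\nu u\|_{m,\Psi},\qquad u\in H^{m+2}(\R^n).$$
\end{lemma}

\begin{proof}
We omit the index $\nu$. Scalar products and norms without subscript are those of $L^2(e^{-2\Psi}dx)$. We put
$$[u]_j^2=\int M|\nabla^ju|^2e^{-2\Psi}dx,\qquad[u]_{\leq j}^2=\sum_{i\leq j}[u]_i^2,\qquad[u]_{\leq-1}=0.$$

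\emph{The noise.} Let $X$ be a column of $\tilde\sigma$, let $\partial$ be a partial derivative of order $j\leq m$, and let $U=\partial u$. We have
$$\partial X^2u=X(XU+2Y_1u)+Y_2u,\qquad Y_1=[\partial,X],\quad Y_2=[Y_1,X].$$
The operators $Y_1$ and $Y_2$ have order at most $j$. By (T2), their coefficients are $O(M^{1/2})$ and $O(M)$ respectively. The adjoint of $X$ is $-X+2X\Psi-\operatorname{div}X$. Hence
$$\langle\partial X^2u,U\rangle=-\big\langle XU+2Y_1u,\ XU-(2X\Psi-\operatorname{div}X)U\big\rangle+\langle Y_2u,U\rangle .$$
With $y=\|XU\|$ and $z=\|(X\Psi)U\|$, it follows that
$$\re\big(\eps\langle\partial X^2u,U\rangle\big)\leq-(\re\eps)y^2+2|\eps|\,y\big(z+C[u]_{\leq j}\big)+C|\eps|\,[u]_{\leq j}\big(z+[u]_{\leq j}\big).$$
We apply \eqref{basic} and Young's inequality, and sum over $X$ and $\partial$, to obtain
\begin{equation}\label{noise}
\re\big(\eps\langle\nabla^j\tilde Au,\nabla^ju\rangle\big)\leq\frac\theta\kappa\int|\tilde\sigma^T\nabla\Psi|^2|\nabla^ju|^2e^{-2\Psi}dx+\frac C\kappa[u]_{\leq j}^2 .
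\end{equation}

\emph{The drift.} An integration by parts gives
$$\re\langle b\cdot\nabla\nabla^ju,\nabla^ju\rangle=\int\Big(b\cdot\nabla\Psi-\frac12\operatorname{div}b\Big)|\nabla^ju|^2e^{-2\Psi}dx.$$
The part of order $j$ of $[\nabla^j,b\cdot\nabla]u$ is the sum of $j$ terms, each of which applies $(b')^T$ to one index of the tensor $\nabla^ju$. The real part of its pointwise product with $\nabla^ju$ is at most $j|b'||\nabla^ju|^2$. On $B$ it is at most $-j\gamma|\nabla^ju|^2$, by \eqref{ball}. The remaining terms of this commutator, and those of $[\nabla^j,v]u$, have order less than $j$ and coefficients $O(M)$.

We combine these facts with \eqref{noise}. Outside $B$ we use \eqref{weight}. On $B$, where $\Psi=v=0$, we use that $m\gamma+\frac12\operatorname{div}b\geq1\geq M/K$, by \eqref{m}. For every $\lambda\geq0$, we get
\begin{multline*}
\re\langle\nabla^j(\lambda+P)u,\nabla^ju\rangle\geq\frac1K[u]_j^2-C\,\mathbf 1_{j<m}\|\nabla^ju\|_{L^2(B)}^2\\
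-C[u]_j[u]_{\leq j-1}-\frac C\kappa[u]_{\leq j}^2 .
\end{multline*}
For large $\kappa$, an induction on $j$ gives
\begin{equation}\label{apriori}
\|u\|_{m,\Psi}\leq[u]_{\leq m}\leq C\|(\lambda+P)u\|_{m,\Psi}+C\|u\|_{H^{m-1}(B)} .
\end{equation}

\emph{Removal of the last term.} We have $\|\chi\|_{m,\Psi}\leq K$ and $|u(0)|\leq C\|u\|_{H^{m-1}(B)}$. Thus \eqref{apriori}, with $\lambda=0$, and interpolation on $B$ yield
$$\|u\|_{m,\Psi}\leq C\|\mathcal Pu\|_{m,\Psi}+C\|u\|_{L^2(B)} .$$
On $B$ we have $-b\cdot\nabla u+u(0)=\mathcal Pu+\eps\tilde Au$. By \eqref{transport} and the Sobolev embedding,
$$\|u\|_{L^2(B)}\leq C\|\mathcal Pu+\eps\tilde Au\|_{C^1(\overline B)}\leq C\|\mathcal Pu\|_{m,\Psi}+\frac C\kappa\|u\|_{m,\Psi}.$$
For large $\kappa$, this proves the stated estimate.

\emph{Invertibility.} For fixed $\nu$ and $\eps$, the operator $P$ is uniformly strongly elliptic, since $\re\eps>0$, and its coefficients are bounded with all their derivatives. So $\lambda+P:H^{m+2}\to H^m$ is invertible for large $\lambda$. The weight $\Lambda_\nu$ is bounded. By \eqref{apriori} and the elliptic estimate, $\lambda+P$ therefore has closed range and finite-dimensional kernel for every $\lambda\geq0$. Its index is then independent of $\lambda$, hence zero. The rank one perturbation $\mathcal P$ of $P$ also has index zero, and it is injective.
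\end{proof}

\subsection{Comparison with the formal solution}
Let $f$ be as in Proposition~\ref{key}. For $\re k>\kappa_0$, we set
$$u^\nu=\mathcal P_\nu^{-1}(\chi_\nu f),\qquad F_\nu(k)=u^\nu(0).$$
By Lemma~\ref{resolvent}, $\|u^\nu\|_{m,\Lambda_\nu}$ is bounded uniformly in $\nu$ and $k$. The functions $F_\nu$ are holomorphic and uniformly bounded. By Montel's theorem, we may assume that they converge to a holomorphic function $F$. For each $k$, a subsequence of $u^\nu$ converges weakly in $H^m_{\rm loc}(\Omega')$. By (T1), its limit $u$ satisfies
\begin{equation}\label{poisson}
L_\eps u=F(k)-f\ \text{ in }\Omega',\qquad u(0)=F(k),\qquad\sum_{i\leq m}\int_{\Omega'}|\nabla^iu|^2e^{-2\Lambda}dx\leq C,
\end{equation}
with $C$ independent of $k$.

By \eqref{m}, the function $g=f+\eps Au$ is bounded in $C^{2l+2}(\overline B)$. From \eqref{poisson} and \eqref{transport}, we get $F(k)=g(0)$ and $g=f+\eps AGg$. Iterating this relation $l+1$ times gives
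\begin{equation}\label{finite}
F(k)=\sum_{j\leq l}c_jk^{-j}+O(|k|^{-l-1}),\qquad\re k>\kappa_0 .
\end{equation}

\begin{lemma}\label{tail}
After an increase of $\kappa_0$ which depends only on $K$ and $\theta$, the following holds. If there is a barrier function of height $S$, then there exist $C_0,C>0$ such that $|c_j|\leq C_0^{j+1}j!$ and
\begin{equation}\label{tailest}
\Big|F(k)-\sum_{j<N}c_jk^{-j}\Big|\leq C\big(e^{-c|k|}+e^{-S\re k}\big),\qquad\re k>\kappa_0,
\end{equation}
where $c=1/(2eC_0)$ and $N=\lfloor c|k|\rfloor$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the barrier function, and let $\Psi=\Lambda_\nu+\kappa\Gamma$. By Young's inequality and (T2),
$$\frac\theta\kappa|\tilde\sigma_\nu^T\nabla\Psi|^2\leq\theta^2\kappa|\sigma_\nu^T\nabla\Gamma|^2+\theta^2\kappa\delta_\nu^2|\nabla\Gamma|^2+\frac{C_\theta K}\kappa M_\nu .$$
We take $\kappa_0\geq2C_\theta K$. For fixed $k$ and large $\nu$, the middle term is at most $1/2$, and $(b_\nu,\sigma_\nu)=(b,\sigma)$ on the support of $\nabla\Gamma$. Then \eqref{HJ} and (T3) imply \eqref{weight}.

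Let $\psi\in C_c^\infty(\Omega')$ be equal to $1$ near the closure of $\{\Gamma<S\}$. By Lemma~\ref{gevrey}, the norms of $f_j$ and $u_j$ in $C^{m+2}(\supp\psi)$ are at most $C_0^{j+1}j!$, for some $C_0$. For $j\leq N$ we have
\begin{equation}\label{geom}
(2C_0)^j\,j!\,|k|^{-j}\leq e^{-j}.
\end{equation}
So $U=\sum_{j<N}\eps^ju_j$ is bounded in $C^{m+2}(\supp\psi)$, uniformly in $k$, and $\eps^Nf_N=O(e^{-c|k|})$ in the same space. For large $\nu$, \eqref{formal} gives
$$\mathcal P_\nu(\psi U-u^\nu)=-\eps^N\psi f_N+r_\nu-\eps\delta_\nu^2\Delta(\psi U),$$
where
$$r_\nu=(U(0)-f)(\chi_\nu-\psi)-[L_\eps,\psi]U .$$
We have $\Gamma=S$ on the support of $r_\nu$. Therefore
$$\|r_\nu\|_{m,\Psi}=e^{-\kappa S}\|r_\nu\|_{m,\Lambda_\nu}\leq Ce^{-\kappa S}.$$
Since $\Psi\geq0$, and $\Psi=0$ on $B$, Lemma~\ref{resolvent} and the Sobolev embedding give
$$|U(0)-F_\nu(k)|\leq C\big(e^{-c|k|}+e^{-\kappa S}+\delta_\nu^2\big).$$
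As $U(0)=\sum_{j<N}c_jk^{-j}$, it suffices to let $\nu\to\infty$.
\end{proof}

\subsection{Inversion of the Laplace transform}
The last step is a variant of the Nevanlinna-Sokal theorem~\cite{So} which allows the extra term $e^{-S\re k}$ in \eqref{tailest}.

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\kappa_1=\kappa_0+1$, and define for $s\geq0$
$$\beta(s)=\sum_{j\leq l}c_j\frac{s^j}{j!}+\frac1{2\pi i}\int_{\re k=\kappa_1}e^{ks}\Big(F(k)-\sum_{j\leq l}c_jk^{-j}\Big)\frac{dk}k .$$
By \eqref{finite}, $\beta$ is of class $C^l$, its derivatives of order at most $l$ are $O(e^{\kappa_1s})$, and
$$F(k)=k\int_0^\infty e^{-ks}\beta(s)\,ds,\qquad\re k>\kappa_1.$$
Together with \eqref{poisson}, this proves $(i)$.

Assume now that there is a barrier function of height $S$, and let $C_0$, $c$, $N$ be as in Lemma~\ref{tail}. The series $\hat f$ converges for $|s|<1/C_0$, and $|\hat f^{(j)}(s)|\leq(2C_0)^{j+1}j!$ for $|s|\leq1/(2C_0)$. For $|z|\leq1/(2C_0)$, consider the entire function
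$$I_z(k)=k\int_0^ze^{-ks}\hat f(s)\,ds.$$
Integrating by parts $N$ times, we get
$$I_z(k)=\sum_{j<N}c_jk^{-j}-e^{-kz}\sum_{j<N}\hat f^{(j)}(z)k^{-j}+k^{1-N}\int_0^ze^{-ks}\hat f^{(N)}(s)\,ds.$$
By \eqref{geom}, when $\re(kz)\geq0$ the function $I_z$ is bounded and
\begin{equation}\label{Iz}
I_z(k)=\sum_{j<N}c_jk^{-j}+O\big(e^{-\re(kz)}+e^{-c|k|/2}\big).
\end{equation}

Let $\rho=\min(c/2,S)$. By \eqref{tailest} and \eqref{Iz}, we have $F-I_\rho=O(e^{-\rho\re k})$ for $\re k>\kappa_0$. The function $(F-I_\rho)/k$ is the Laplace transform of $\beta-\mathbf 1_{[0,\rho]}\hat f$. The Paley-Wiener theorem then shows that $\beta=\hat f$ on $[0,\rho]$.

It remains to prove that $\beta$ is analytic on $(0,S)$. For $s>0$, the number $2\pi i\beta(s)$ is the sum of the improper integrals of $e^{ks}F(k)/k$ over the two halves of the line $\re k=\kappa_1$. We treat the upper half, the lower one being symmetric. Let $z=\rho e^{-i\pi/4}$, and split $F=I_z+(F-I_z)$.

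The function $I_z$ is bounded for $0\leq\arg k\leq3\pi/4$. By Jordan's lemma, the contour for this term may be turned to the ray $\kappa_1+e^{5i\pi/8}\R_+$. The resulting integral is holomorphic in $s$ near $(0,\infty)$.

In the quadrant $\re k\geq\kappa_1$, $\operatorname{Im}k\geq0$, we have $\re(kz)\geq\rho|k|/\sqrt2$. So \eqref{tailest} and \eqref{Iz} give
$$|F-I_z|\leq C\big(e^{-c'|k|}+e^{-S\re k}\big),\qquad c'=\rho/\sqrt2.$$
Choose $0<\vartheta<\pi/2$ with $S\cos\vartheta\leq c'$. Then $|F-I_z|\leq Ce^{-S\re k}$ in the sector $\vartheta\leq\arg(k-\kappa_1)\leq\pi/2$. For $s<S$, Jordan's lemma allows us to turn the contour for this term to the ray $\kappa_1+e^{i\vartheta}\R_+$. The resulting integral is holomorphic in the half-plane $\re(se^{i\vartheta})<S\cos\vartheta$, which contains $(0,S)$.

Thus $\beta$ is analytic on $(0,S)$ and coincides with $\hat f$ near $0$, which is $(ii)$.
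\end{proof}

\end{document}
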